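\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Optimal stability at a single frequency]{Optimal single-frequency stability for the inverse source problem of the stochastic fractional Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35R11, 78A46.}
\keywords{fractional Helmholtz equation, inverse source problem, white noise, increasing stability, instability}

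\begin{document}

\begin{abstract}
We study the recovery of the variance of a white-noise source in the three-dimensional fractional Helmholtz equation. For every order $0<\alpha\le1$, we show that the correlations of the field on a sphere around the source, at any single frequency $k>0$, determine the variance. If two variances are bounded in $H^s$ and their normalized data differ by $\eps$, then their distance in $H^{-1/2}$ is at most $C[\eps+(k+|\ln\eps|)^{-s-1/2}]$, with $C$ independent of $k$. We prove a matching lower bound, which holds even when all frequencies below $k$ are measured. This determines the modulus of continuity of the inverse problem up to constants, in every Sobolev norm between $H^{-1/2}$ and $H^s$, and sharpens a multifrequency estimate of Qiu, Xu and Zhao. The proof expands plane waves in products of spherical harmonic components of the Green function.
\end{abstract}

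\maketitle

\section{Introduction}

Fractional powers of the Laplacian describe dispersion in nonlocal media and appear as the kinetic energy in fractional quantum mechanics \cite{Laskin}. At a fixed energy they lead to the fractional Helmholtz equation. If the waves are generated by an uncontrolled source, the natural unknown is the local strength of that source, and the natural data are correlations of the field.

We consider the outgoing solution of
\begin{equation}\label{model}
(-\Delta)^\alpha u-k^{2\alpha}u=\sigma\dot W\qquad\text{in }\R^3,
\end{equation}
where $0<\alpha\le1$, $k>0$, and $\dot W$ is real spatial white noise. The amplitude $\sigma$ is real and vanishes outside the ball $B_r$. The inverse problem is to find the variance $\rho=\sigma^2$ from
\begin{equation}\label{data0}
\D_\rho(x,z;k)=\mathbb E[u(x,k)u(z,k)],
\end{equation}
with the receivers $x,z$ outside $\overline B_r$.

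For the classical equation, $\alpha=1$, random source problems were studied in \cite{BCL}, and single-frequency stability was proved by Li and Liang \cite{LiLiang}. Mickan and Hohage \cite{MH} used complex geometrical optics solutions to obtain a H\"older-logarithmic estimate from data on a star-shaped surface. At a fixed frequency it gives the rate $|\ln\eps|^{-(s-t)}$ in $H^t$, $t\ge0$, under an $H^s$ bound, where $\eps$ is the data error. Kow, Salo and Zou \cite{KSZ} proved singular value and instability estimates, explicit in $k$, for the closely related linearized far-field problem.

For $0<\alpha<1$, Li and Li \cite{LL} proved uniqueness from high-frequency far-field data for microlocally isotropic sources. The problem \eqref{model}--\eqref{data0} was introduced by Qiu, Xu and Zhao \cite{QXZ1}. They place one receiver in a shell and the other on a sphere, and use all frequencies in an interval $[K_0,K]$. For variances bounded in $W^{s,\infty}$, $s\ge4$, their main result \cite[Theorem 3.5]{QXZ1} is
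\begin{equation}\label{old}
\|\rho_1-\rho_2\|_{H^{-1/2}}^2\le C\Bigl[\eps^2+\min\bigl\{K^{-2},K^{-4/3}|\ln\eps|^{-2/3}\bigr\}\Bigr].
\end{equation}
In \cite{QXZ2} the same authors allow a known inhomogeneous medium, and prove a logarithmic estimate from data on an exterior open set at one frequency. The constant there depends on $k$, and the exponent stays bounded as $s\to\infty$. The single-frequency results of \cite{QXZ1,QXZ2} rest on unique continuation for the fractional Laplacian \cite{GSU,RS}, so they need receivers in an open set.

In this paper we find the optimal form of \eqref{old}. Theorem \ref{main} gives
\begin{equation}\label{new}
\|\rho_1-\rho_2\|_{H^{-1/2}}^2\le C\Bigl[\eps^2+\bigl(K+|\ln\eps|\bigr)^{-2s-1}\Bigr]
\end{equation}
for all $K>0$ and all $s\ge0$, under an $H^s$ bound. Only the frequency $K$ is used, and both receivers may be confined to one sphere. To our knowledge, even uniqueness from such data is new when $\alpha<1$. Theorem \ref{sharp} shows that \eqref{new} is attained, up to a constant, for every $K$ and $\eps$, even when the whole band $(0,K]$ is measured. In particular, the lower frequencies do not improve the worst-case stability. Corollary \ref{local} gives the optimal logarithmic exponent for data on arbitrarily small sets. In a homogeneous medium, this improves the logarithmic estimate of \cite{QXZ2}.

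When $|\ln\eps|\lesssim k$, the fractional part of the Green function is a small perturbation, and \eqref{new} follows from a far-field identity used in \cite{KSZ}. The difficulty lies in the range $|\ln\eps|\gg k$. There the fractional part is far larger than the data error, and fields generated from the sphere satisfy no local equation from which to build complex geometrical optics solutions. We use instead a triangular structure. Along each ray, suitable products of spherical harmonic components of the Green function have the form $\zeta^nA_n(\zeta)$ with $A_n(0)=1$. Expansions in such systems go back to Pincherle; see \cite{Boas}. Triangular systems built from products of spherical harmonics also appear in the linearized Calder\'on problem \cite{GH}. What we need, and prove here, is an expansion whose cost is $e^{CN}$ for all $N\ge1+k$, uniformly in $k$. It comes from estimating the ratios $A_n/A_{n+1}$. The lower bound uses angularly oscillating perturbations, an idea of Mandache \cite{Mandache}.

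Section \ref{dp} contains the estimates for the direct problem. Section \ref{ip} proves the stability estimate and its optimality. The Bessel function estimates behind Proposition \ref{radial} are given in the Appendix.

\section{Direct problem}\label{dp}

Fix $0<r<R_-\le R_+$. The receivers lie on two spheres of radii $R_1,R_2\in[R_-,R_+]$, which may coincide, and we put
\[
\X=L^2(\partial B_{R_1}\times\partial B_{R_2}).
\]
Unless stated otherwise, the constants $C,c>0$ in this section depend only on $\alpha,r,R_-,R_+$. The letter $h$ denotes a function in $L^2(\R^3)$ supported in $\overline B_r$, and $\widehat h(\xi)=\int e^{-i\xi\cdot y}h(y)\,dy$. We write $\mathcal H_\ell$ for the spherical harmonics of degree $\ell$, $\{Y_{\ell m}\}_m$ for a real orthonormal basis of $\mathcal H_\ell$, and $\nu=\ell+\frac12$.

\subsection{Green function and correlation data}

By \cite[Lemma 2.1]{QXZ1} and its proof, the outgoing Green function is
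\begin{equation}\label{green}
G_k=a_k\Phi_k+J_k,\qquad a_k=\frac{k^{2-2\alpha}}\alpha,\qquad \Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},
\end{equation}
where
\[
J_k(x)=\int_0^\infty\frac{e^{-\tau|x|}}{4\pi|x|}\psi_k(\tau)\,d\tau,\qquad
\psi_k(\tau)=\frac{2\sin\pi\alpha}{\pi}\,\frac{\tau^{1+2\alpha}}{|\tau^{2\alpha}-e^{i\pi\alpha}k^{2\alpha}|^2}.
\]
For $\alpha=1$ we have $\psi_k=0$. For $\alpha<1$, the last denominator is at least $2(1-\cos\pi\alpha)(\tau k)^{2\alpha}$ and at least $\tau^{4\alpha}\sin^2\pi\alpha$. Since $\cot(\pi\alpha/2)\le2/(\pi\alpha)$, it follows that
\begin{equation}\label{psi}
0\le\psi_k(\tau)\le\frac2{\pi^2}a_kk^{-2}\tau,\qquad \psi_k(\tau)\le C\tau^{1-2\alpha}.
\end{equation}

Let $(x,y)$ range over a compact set of real pairs with $x\ne y$. On a small complex neighborhood of this set, $((x-y)\cdot(x-y))^{1/2}$ stays in a compact subset of the open right half-plane. Hence $G_k(x-y)$ extends holomorphically to this neighborhood, which is independent of $k$, and there
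\begin{equation}\label{holo}
|G_k(x-y)|\le Ce^{Ck}.
\end{equation}
These constants also depend on the compact set.

Outside $\overline B_r$, the outgoing solution is $u(x,k)=\int G_k(x-y)\sigma(y)\,dW_y$. This is proved in \cite[Proposition 2.2]{QXZ1} for smooth $\sigma$, and we take it as the definition for general $\sigma\in L^2$. By the white-noise isometry, the data \eqref{data0} are the values at $h=\rho$ of the linear map
\begin{equation}\label{data}
\D_h(x,z;k)=\int G_k(x-y)G_k(z-y)h(y)\,dy.
\end{equation}
We denote by $\D^0_h$ the same integral with $\Phi_k$ in place of $G_k$.

\subsection{High-frequency estimates}

We first compare $\D_h$ with $\D_h^0$.

\begin{lemma}\label{compare}
For each $k_0>0$ there is a constant $C$ such that
\[
\|ka_k^{-2}\D_h(k)-k\D^0_h(k)\|_\X\le Ck^{-1/2}\|h\|_{H^{-1/2}},\qquad k\ge k_0.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_{R_-})$ equal to one on $\overline B_r$. For $(x,z)$ on the receiver spheres, put
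\[
Q(y)=\chi(y)\bigl[a_k^{-2}G_k(x-y)G_k(z-y)-\Phi_k(x-y)\Phi_k(z-y)\bigr].
\]
By \eqref{psi}, $|J_k|+|\nabla J_k|\le Ca_kk^{-2}$ at the points involved. Also $|\Phi_k|\le C$ and $|\nabla\Phi_k|\le Ck$ there. Thus $\|Q\|_{L^2}\le Ck^{-2}$ and $\|Q\|_{H^1}\le Ck^{-1}$. Interpolation gives $\|Q\|_{H^{1/2}}\le Ck^{-3/2}$, and we pair $Q$ with $h$.
\end{proof}

Let $j_\ell$ and $h^{(1)}_\ell$ be the spherical Bessel and Hankel functions. For $w>0$ we have \cite[\S10.49(iv)]{DLMF}
\begin{equation}\label{hankel}
|wh^{(1)}_\ell(w)|^2=\sum_{n=0}^\ell q_nw^{-2n},\qquad q_0=1,\quad
\frac{q_n}{q_{n-1}}=\frac{2n-1}{2n}(\ell+n)(\ell-n+1).
\end{equation}
In particular, $0<q_n\le\nu^{2n}$ and $q_\ell=((2\ell-1)!!)^2$.

\begin{lemma}\label{classical}
For every $k>0$,
\begin{equation}\label{lowerX}
\int_{|\xi|<2k}\frac{|\widehat h(\xi)|^2}{|\xi|}\,d\xi\le Ck^2\|\D_h^0(k)\|_\X^2.
\end{equation}
If in addition $\supp h\subset\overline B_{R_-/6}$, then
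\begin{equation}\label{upperX}
k\|\D^0_h(k)\|_\X\le C\|h\|_{H^{-1/2}}+Ce^{-ck}\|h\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat y=y/|y|$ and
\[
I_{\ell m\ell'm'}=\int h(y)j_\ell(k|y|)j_{\ell'}(k|y|)Y_{\ell m}(\hat y)Y_{\ell'm'}(\hat y)\,dy.
\]
The addition theorem
\[
\Phi_k(R\omega-y)=ik\sum_{\ell,m} h^{(1)}_\ell(kR)j_\ell(k|y|)Y_{\ell m}(\omega)Y_{\ell m}(\hat y),\qquad |y|<R,
\]
gives
\begin{equation}\label{near}
\|\D^0_h\|_\X^2=\sum|kR_1h_\ell^{(1)}(kR_1)|^2\,|kR_2h_{\ell'}^{(1)}(kR_2)|^2\,|I_{\ell m\ell'm'}|^2.
\end{equation}
The map $(\omega,\omega')\mapsto v=\omega+\omega'$ sends the measure on $\Sp\times\Sp$ to $2\pi|v|^{-1}dv$ on $B_2$. Expanding plane waves in spherical harmonics, we obtain as in \cite{KSZ}
\begin{equation}\label{far}
(4\pi)^4\sum|I_{\ell m\ell'm'}|^2=\iint|\widehat h(k\omega+k\omega')|^2\,d\omega\,d\omega'
=\frac{2\pi}{k^2}\int_{|\xi|<2k}\frac{|\widehat h(\xi)|^2}{|\xi|}\,d\xi.
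\end{equation}
The weights in \eqref{near} are at least one by \eqref{hankel}. This proves \eqref{lowerX}.

For \eqref{upperX}, split the series for $\Phi_k(R\omega-y)$, $R\in\{R_1,R_2\}$, at $\nu=kR/2$. If $\nu\le kR/2$, then $|kRh^{(1)}_\ell(kR)|^2\le4/3$. By \eqref{far}, the product of the two lower parts contributes at most $C\|h\|_{H^{-1/2}}$ to the left side of \eqref{upperX}. Here we use $\sup_{|\xi|\le1}|\widehat h|\le C\|h\|_{H^{-1/2}}$, which follows from the support condition.

If $\nu>kR/2$, we use \eqref{hankel} together with $|j_\ell(w)|\le w^\ell/(2\ell+1)!!$ and $(2\ell+1)^\ell\le e^\ell(2\ell+1)!!$. For $|y|\le R/6$ they give
\[
|kRh_\ell^{(1)}(kR)j_\ell(k|y|)|\le\sqrt{\ell+1}\,\Bigl(\frac{2\nu}{kR}\Bigr)^\ell\frac{(k|y|)^\ell}{(2\ell+1)!!}\le\sqrt{\ell+1}\;2^{-\ell}.
\]
Thus the upper part has norm at most $Ce^{-ck}$ in $L^2(\partial B_R)$, uniformly in $y$. The lower part has norm at most $C$. Minkowski's inequality bounds the remaining products and proves \eqref{upperX}.
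\end{proof}

\subsection{Expansion of the Green function on a sphere}

Let $K_\nu$ be the modified Bessel function and $(a)_n$ the rising factorial. Define
\begin{gather*}
\Lambda_\ell(w)=(2\ell+1)!!\,w^{-\ell}j_\ell(w)=\sum_{n\ge0}\frac{(-w^2/4)^n}{n!\,(\nu+1)_n},\\
\K_\ell(w)=\frac{2(w/2)^\nu K_\nu(w)}{\Gamma(\nu)},\qquad
\kappa_\ell(w)=\frac{iw^{\ell+1}h_\ell^{(1)}(w)}{(2\ell-1)!!}.
\end{gather*}
Apply the addition theorems \cite[\S10.60]{DLMF} to $\Phi_k$ and to $e^{-\tau|x|}/(4\pi|x|)$ in \eqref{green}. For $|y|<R$ we get
\begin{equation}\label{expand}
\int_{\Sp}G_k(R\omega-y)Y_{\ell m}(\omega)\,d\omega=\frac{|y|^\ell\,b_\ell(|y|)}{(2\ell+1)R^{\ell+1}}\,Y_{\ell m}(\hat y),
\end{equation}
where
\begin{equation}\label{bl}
\begin{split}
b_\ell(\zeta)&=a_k\kappa_\ell(kR)\Lambda_\ell(k\zeta)+e_\ell(\zeta),\\
e_\ell(\zeta)&=\int_0^\infty\Lambda_\ell(i\tau\zeta)\K_\ell(\tau R)\psi_k(\tau)\,d\tau.
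\end{split}
\end{equation}
The function $b_\ell$ is even and holomorphic in $|\zeta|<R$. Put $r_*=(r+R_-)/2$ and $\beta_\ell=b_\ell/b_\ell(0)$. The next proposition, proved in the Appendix, shows in particular that $\beta_\ell$ is well defined.

\begin{proposition}\label{radial}
There are $c_0\in(0,r]$ and $C_0\ge1$, and for every $\eta>0$ there is an integer $M\ge1$, such that the following hold for all $k>0$, $\ell\ge0$ and $R\in[R_-,R_+]$.
\begin{enumerate}
\item[(a)] $|b_\ell(0)|\ge c_0$, and $|\beta_\ell(\zeta)|\le C_0e^{k|\zeta|}$ for $|\zeta|\le r_*$.
\item[(b)] If $|\zeta|\le c_0\min\{1,(\ell+1)/k\}$, then
\[
e^{-C_0(\ell+1)}\le|\beta_\ell(\zeta)|\le C_0|\beta_{\ell+1}(\zeta)|.
\]
\item[(c)] If $\ell\ge M(1+k)$, $\ell\notin[(1+k)^2/M,\,M(1+k)^2]$ and $|\zeta|\le r_*$, then
\[
e^{-C_0(\ell+1)}\le|\beta_\ell(\zeta)|\le(1+\eta)|\beta_{\ell+1}(\zeta)|.
\]
\end{enumerate}
\end{proposition}

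The interval omitted in (c) is where the two terms of $b_\ell$ have comparable size. The classical term dominates for $\ell\ll k^2$. When $\alpha<1$, the fractional term dominates for $\ell\gg(1+k)^2$.

\section{Inverse random source problem}\label{ip}

Fix $s\ge0$ and $F>0$. The admissible variances are
\[
\mathcal A=\{\rho\in H^s(\R^3):\ \rho\ge0,\ \supp\rho\subset\overline B_r,\ \|\rho\|_{H^s}\le F\}.
\]
After a change of $F$, this class contains the variances considered in \cite{QXZ1}. Besides $\X$, we consider the data space of that paper,
\[
\Y=L^2\bigl((B_{r_1}\setminus\overline B_r)\times\partial B_R\bigr),\qquad r<r_1<R.
\]
Constants may now depend also on $s$, $F$, these radii, and the order of the norm being estimated. They never depend on the frequency or on the data error.

Let $b_\ell^{(i)}$ and $\beta^{(i)}_\ell$ be the functions of Section \ref{dp} for the radius $R_i$, and set
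\[
A_n=\beta^{(1)}_{\lfloor n/2\rfloor}\,\beta^{(2)}_{\lceil n/2\rceil},\qquad
\mathcal V_n=\mathcal H_n\oplus\mathcal H_{n-2}\oplus\mathcal H_{n-4}\oplus\cdots.
\]
The first lemma shows that the data control the moments of $h$ associated with $A_n$.

\begin{lemma}\label{moment}
For all $k>0$, $n\ge0$ and $\gamma\in\mathcal V_n$,
\[
\Bigl|\int h(y)\gamma(\hat y)|y|^nA_n(|y|)\,dy\Bigr|\le e^{C(n+1)}\|\gamma\|_{L^2(\Sp)}\|\D_h(k)\|_\X.
\]
\end{lemma}

\begin{proof}
Put $\ell=\lfloor n/2\rfloor$, $\ell'=\lceil n/2\rceil$, and
\[
g(\omega)=\int_0^rh(\varrho\omega)\varrho^{n+2}A_n(\varrho)\,d\varrho\in L^2(\Sp).
\]
The integral to be estimated is $\int g\gamma\,d\omega$. By \eqref{data} and \eqref{expand}, the coefficient of $Y_{\ell m}(\omega)Y_{\ell'm'}(\omega')$ in $\D_h(R_1\omega,R_2\omega';k)$ is
\[
\frac{b^{(1)}_\ell(0)\,b^{(2)}_{\ell'}(0)}{(2\ell+1)(2\ell'+1)R_1^{\ell+1}R_2^{\ell'+1}}\int_{\Sp} gY_{\ell m}Y_{\ell'm'}\,d\omega.
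\]
Proposition \ref{radial}(a) therefore gives
\[
S:=\sum_{m,m'}\Bigl|\int gY_{\ell m}Y_{\ell'm'}\,d\omega\Bigr|^2\le e^{C(n+1)}\|\D_h\|_\X^2.
\]
Let $g_L$ be the component of $g$ in $\mathcal H_L$, and let $P_L$ be the Legendre polynomial. The addition theorem for spherical harmonics and the Funk--Hecke formula yield
\[
S=\frac{(2\ell+1)(2\ell'+1)}{8\pi}\sum_L\|g_L\|_{L^2}^2\int_{-1}^1P_\ell P_{\ell'}P_L.
\]
By the formula of Adams \cite[\S6.8]{AAR}, the last integral vanishes unless $|\ell-\ell'|\le L\le n$ and $d=(n+L)/2$ is an integer. In that case it equals
\[
\frac2{2d+1}\,\frac{\mathsf a_{d-\ell}\,\mathsf a_{d-\ell'}\,\mathsf a_{d-L}}{\mathsf a_d},\qquad
\mathsf a_j=4^{-j}\binom{2j}j\in\Bigl[\frac1{2j+1},1\Bigr],
\]
which is at least $2(2n+1)^{-4}$. Since $|\ell-\ell'|\le1$, these values of $L$ are exactly those occurring in $\mathcal V_n$. Hence the projection of $g$ onto $\mathcal V_n$ has squared norm at most $C(2n+1)^4S$, and the lemma follows.
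\end{proof}

We next expand a holomorphic function in the system $\{\zeta^nA_n(\zeta)\}$. Each $A_n$ is even and $A_n(0)=1$. Moreover, $A_n/A_{n+1}=\beta^{(i)}_\ell/\beta^{(i)}_{\ell+1}$ with $\ell=\lfloor n/2\rfloor$ and $i=1$ or $2$. After adjusting $c_0$, $C_0$ and $M$, Proposition \ref{radial} gives
\begin{align}
&|A_n(\zeta)|\le C_0e^{2k|\zeta|}&&\text{if }|\zeta|\le r_*,\label{A1}\\
&e^{-C_0n}\le|A_n(\zeta)|\le C_0|A_{n+1}(\zeta)|&&\text{if }n\ge1,\ |\zeta|\le c_0\min\{1,n/k\},\label{A2}\\
&e^{-C_0n}\le|A_n(\zeta)|\le(1+\eta)|A_{n+1}(\zeta)|&&\text{if }n\in\mathcal G,\ |\zeta|\le r_*,\label{A3}
\end{align}
where
\[
\mathcal G=[M(1+k),\infty)\setminus[(1+k)^2/M,\,M(1+k)^2].
\]
We fix $\eta$ so that $\vartheta:=(1+\eta)r/r_*<1$. This also fixes $M$.

Let $f$ be holomorphic near the disc $|\zeta|\le r_*$, and let $\|f\|$ be its maximum modulus on that disc. Define
\begin{equation}\label{alg}
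f_0=f,\qquad\gamma_n=\frac{f_n^{(n)}(0)}{n!},\qquad f_{n+1}=f_n-\gamma_n\zeta^nA_n.
\end{equation}
Then $f_p=f-\sum_{n<p}\gamma_n\zeta^nA_n$ vanishes to order at least $p$ at the origin.

\begin{lemma}\label{division}
For every $k>0$ and $N\ge1+k$ there is an integer $p'\le CN$, independent of $f$, such that
\[
\sum_{n<p'}|\gamma_n|\le e^{CN}\|f\|,\qquad\sup_{|\zeta|\le r}|f_{p'}(\zeta)|\le e^{-(r_*+1)N}\|f\|.
\]
\end{lemma}

\begin{proof}
Suppose that, on a disc $|\zeta|\le\varrho$ with $\varrho\le r_*$, we have $0<|A_n|\le Q|A_{n+1}|$ for $p\le n\le p'$. For these $n$, the functions $v_n=f_n/(\zeta^nA_n)$ are holomorphic on the disc and satisfy
\[
v_n(0)=\gamma_n,\qquad v_{n+1}=\frac{A_n}{A_{n+1}}\cdot\frac{v_n-v_n(0)}\zeta.
\]
Let $\|\cdot\|_\varrho$ be the quadratic mean on the circle $|\zeta|=\varrho$. Subtracting the constant term does not increase this norm. Hence
\begin{equation}\label{shift}
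|\gamma_n|\varrho^n\le\varrho^n\|v_n\|_\varrho\le Q^{n-p}\sup_{|\zeta|=\varrho}|f_p/A_p|,\qquad p\le n\le p'.
\end{equation}

We first bound the coefficients by applying \eqref{shift} on a growing sequence of small discs. For $p\ge1$ put
\[
\varrho_p=c_0\min\{1,p/k\},\qquad S_p=\|f\|+\sum_{n<p}|\gamma_n|\varrho_p^n.
\]
Since $k\varrho_p\le c_0p$, \eqref{A1} gives $|f_p|\le e^{Cp}S_p$ on $|\zeta|=\varrho_p$. The bounds \eqref{A2} hold on this disc for all $n\ge p$. Thus \eqref{shift} gives $|\gamma_n|\varrho_p^n\le e^{Cp}S_p$ for $p\le n<2p$. Since $\varrho_{2p}\le2\varrho_p$, we conclude that
\[
S_{2p}\le4^p(1+pe^{Cp})S_p\le e^{C'p}S_p.
\]
Starting from $S_1\le2\|f\|$ and summing the geometric series in the exponent, we get $S_p\le e^{Cp}\|f\|$ when $p$ is a power of two. For any integer $p\ge1+k$, apply this to the power of two in $[p,2p)$, for which the radius is $c_0$. With \eqref{A1}, this yields
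\begin{equation}\label{coef}
\sum_{n<p}|\gamma_n|+\sup_{|\zeta|\le r_*}|f_p(\zeta)|\le e^{Cp}\|f\|,\qquad p\ge1+k.
\end{equation}

We now make the remainder small by applying \eqref{shift} on the large disc. Let $p\le p'$ be integers with $[p,p']\subset\mathcal G$. By \eqref{A3}, we may take $\varrho=r_*$ and $Q=1+\eta$. For $|\zeta|\le r$, the Cauchy--Schwarz inequality applied to the Taylor series gives $|v_{p'}(\zeta)|\le C\|v_{p'}\|_{r_*}$. Combining \eqref{A1}, \eqref{A3}, \eqref{shift} and \eqref{coef}, we obtain
\[
|f_{p'}(\zeta)|\le Ce^{2kr}r^{p'}\|v_{p'}\|_{r_*}\le e^{C_1p}\vartheta^{p'}\|f\|,
\]
with $C_1$ independent of $p$ and $p'$. Fix an integer $\lambda\ge1$ with $\lambda\ln(1/\vartheta)\ge C_1+r_*+1$, and take $p'=\lambda p$. The right side is then at most $e^{-(r_*+1)p}\|f\|$.

It remains to find $p\in[N,CN]$ with $[p,\lambda p]\subset\mathcal G$. Put $p_0=\lceil MN\rceil$. If $\lambda p_0<(1+k)^2/M$, take $p=p_0$. Otherwise take $p=\lambda M^2p_0+1$, which exceeds $M(1+k)^2$. Finally, \eqref{coef} with $p'$ in place of $p$ gives the bound on the coefficients.
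\end{proof}

The two lemmas combine into the main estimate of the paper.

\begin{proposition}\label{fourier}
For all $k>0$ and $N\ge1+k$,
\begin{equation}\label{key}
\sup_{|\xi|\le N}|\widehat h(\xi)|\le e^{CN}\|\D_h(k)\|_\X+e^{-N}\|h\|_{L^1}.
\end{equation}
In particular, $\D_h(k)=0$ on $\partial B_{R_1}\times\partial B_{R_2}$ implies $h=0$.
\end{proposition}

\begin{proof}
Fix $|\xi|\le N$. For each $\omega\in\Sp$, apply Lemma \ref{division} to $f(\zeta)=e^{-i\zeta\xi\cdot\omega}$, which satisfies $\|f\|\le e^{r_*N}$. Since all $A_n$ are even, \eqref{alg} shows by induction that $\gamma_n$ is a linear combination of the numbers $f^{(j)}(0)$ with $j\le n$ and $n-j$ even. The coefficients of this combination do not depend on $f$. Thus $\gamma_n(\omega)$ is a combination of the powers $(\xi\cdot\omega)^j$ for these $j$, and so it belongs to $\mathcal V_n$. Taking $\zeta=|y|$ and $\omega=\hat y$, we obtain
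\[
\Bigl|e^{-i\xi\cdot y}-\sum_{n<p'}\gamma_n(\hat y)|y|^nA_n(|y|)\Bigr|\le e^{-N},\qquad0<|y|\le r,
\]
with $p'\le CN$ and $|\gamma_n|\le e^{CN}$. Integrating against $h$ and using Lemma \ref{moment} proves \eqref{key}. For the last assertion, let $N\to\infty$.
\end{proof}

We can now prove the stability estimate. For $-\frac12\le t\le s$, $k>0$ and $0<\eps<e^{-1}$, put
\[
\Omega_t(\eps,k)=\eps^{\frac{s-t}{s+1/2}}+\bigl(k+|\ln\eps|\bigr)^{-(s-t)}.
\]
We normalize the data by $(1+k)^{4\alpha-3}$. For $k$ bounded below, this is equivalent to the factor $k^{4\alpha-3}$ used in \cite{QXZ1}.

\begin{theorem}\label{main}
Let $0<\alpha\le1$, $s\ge0$, $-\frac12\le t\le s$, and $\Z\in\{\X,\Y\}$. There is a constant $C$ with the following property. If $k>0$, $0<\eps<e^{-1}$, and $\rho_1,\rho_2\in\mathcal A$ satisfy
\[
(1+k)^{4\alpha-3}\|\D_{\rho_1}(k)-\D_{\rho_2}(k)\|_\Z\le\eps,
\]
then
\begin{equation}\label{stab}
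\|\rho_1-\rho_2\|_{H^t(\R^3)}\le C\,\Omega_t(\eps,k).
\end{equation}
\end{theorem}

\begin{proof}
Put $h=\rho_1-\rho_2$ and $E=|\ln\eps|$. If $\Z=\Y$, Fubini's theorem provides $R_1\in[(r+r_1)/2,r_1]$ such that $\|\D_h\|_\X\le C\|\D_h\|_\Y$ with $R_2=R$. Our constants are uniform in $R_1$, so in both cases we have $(1+k)^{4\alpha-3}\|\D_h\|_\X\le C\eps$.

By interpolation with $\|h\|_{H^s}\le2F$, it suffices to treat $t=-\frac12$. The a priori bound also gives, for $N>0$,
\begin{equation}\label{tail}
\|h\|_{H^{-1/2}}^2\le C\int_{|\xi|<N}\frac{|\widehat h(\xi)|^2}{|\xi|}\,d\xi+CN^{-2s-1}.
\end{equation}
By Proposition \ref{fourier}, there is $C_*\ge1$ such that
\[
\sup_{|\xi|\le N}|\widehat h(\xi)|\le e^{C_*N}\eps+Ce^{-N},\qquad N\ge1+k.
\]

Suppose first that $E\ge2C_*(1+k)$, and take $N=E/(2C_*)$. Then $|\widehat h|\le Ce^{-N}$ on $|\xi|\le N$, and \eqref{tail} gives
\[
\|h\|_{H^{-1/2}}\le CN^{-s-1/2}\le C(k+E)^{-s-1/2}.
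\]

Suppose next that $E<2C_*(1+k)$ and $k\ge1$. Apply \eqref{tail} with $N=2k$, then \eqref{lowerX} and Lemma \ref{compare}. Since $ka_k^{-2}=\alpha^2k^{4\alpha-3}$, we get
\[
\|h\|_{H^{-1/2}}\le C\eps+Ck^{-1/2}\|h\|_{H^{-1/2}}+Ck^{-s-1/2}.
\]
For $k$ larger than a fixed $k_*\ge1$, the middle term is absorbed on the left. This proves \eqref{stab}, because $k+E\le Ck$.

In the remaining case, $E<2C_*(1+k)$ and $k\le k_*$. Then $k+E$ is bounded, and \eqref{stab} follows from the a priori bound.
\end{proof}

\begin{remark}
Taking $t=-\frac12$ and $k=K$ gives \eqref{new}. The minimum in \eqref{old} is at least $(K+|\ln\eps|)^{-2}$, so \eqref{old} follows as soon as $s\ge\frac12$. Under the hypothesis $s\ge4$ of \cite{QXZ1}, the remainder in \eqref{new} is at most $(K+|\ln\eps|)^{-9}$.
\end{remark}

The next theorem shows that neither term of $\Omega_t$ can be reduced, whatever frequencies below the largest one are added to the data.

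\begin{theorem}\label{sharp}
Let $\alpha,s,t,\Z$ be as in Theorem \ref{main}. There is $c>0$ with the following property. For all $K>0$ and $0<\eps<e^{-1}$, there are real $\sigma_1,\sigma_2\in C_c^\infty(B_r)$ such that $\rho_j=\sigma_j^2\in\mathcal A$ and
\begin{gather*}
\sup_{0<k\le K}(1+k)^{4\alpha-3}\|\D_{\rho_1}(k)-\D_{\rho_2}(k)\|_\Z\le\eps,\\
\|\rho_1-\rho_2\|_{H^t(\R^3)}\ge c\,\Omega_t(\eps,K).
\end{gather*}
If $s$ is an integer, one may also require $\|\rho_j\|_{W^{s,\infty}}\le F$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the azimuthal angle about the $y_3$-axis. Choose a nonzero $\chi\in C_c^\infty(B_{r/6})$ that is independent of $\varphi$, vanishes near the axis, and satisfies $0\le\chi\le1$. For integers $n\ge1$ put
\[
h_n=n^{-s}\chi\cos n\varphi.
\]
For every real $\mu$,
\begin{equation}\label{size}
c_\mu n^{\mu-s}\le\|h_n\|_{H^\mu}\le C_\mu n^{\mu-s}.
\end{equation}
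Indeed, the upper bound follows by differentiation for integers $\mu\ge0$, and from $h_n=-n^{-2}\partial_\varphi^2h_n$ for negative even $\mu$. Interpolation gives it for all $\mu$. The lower bound then follows from $\|h_n\|_{L^2}^2\le\|h_n\|_{H^\mu}\|h_n\|_{H^{-\mu}}$.

Take a real $\sigma_0\in C_c^\infty(B_r)$ equal to one on $\supp\chi$, and set
\[
\sigma_1=c_F\sigma_0,\qquad\sigma_2=c_F\sigma_0\sqrt{1+h_n/2}.
\]
Then $\rho_2-\rho_1=c_F^2h_n/2$. For a small $c_F\in(0,1]$ independent of $n$, both variances satisfy the required a priori bounds.

Let $r\le|x|,|z|\le R_+$, where we take $R_+=R$ if $\Z=\Y$. By \eqref{holo}, for $y\in\supp\chi$ the product $G_k(x-y)G_k(z-y)$ extends holomorphically in $\varphi$ to a fixed strip, where it is bounded by $Ce^{Ck}$. Its Fourier coefficients in $\varphi$ therefore decay exponentially. Absorbing a power of $1+k$, we obtain
\begin{equation}\label{small}
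\max\{1,(1+k)^{4\alpha-3}\}\,|\D_{h_n}(x,z;k)|\le Ce^{C_2k-c_2n},\qquad k>0.
\end{equation}
We claim that also
\begin{equation}\label{lip}
(1+k)^{4\alpha-3}\|\D_{h_n}(k)\|_\Z\le Cn^{-s-1/2},\qquad k>0.
\end{equation}
Put $k_0=c_2/(2C_2)$. For $k\le k_0n$, the claim follows from \eqref{small}. For $k\ge k_0n$, apply Lemma \ref{compare} and \eqref{upperX} with $(r/6,r)$ in place of $(r,R_-)$. Uniformly in $R_1,R_2\in[r,R_+]$, they give
\[
(1+k)^{4\alpha-3}\|\D_{h_n}(k)\|_\X\le C\|h_n\|_{H^{-1/2}}+Ce^{-cn}\le Cn^{-s-1/2}.
\]
Integrating the square of this bound in $R_1$ gives the case $\Z=\Y$.

Now take $n$ to be the smaller of
\[
\bigl\lceil C_3\eps^{-1/(s+1/2)}\bigr\rceil\qquad\text{and}\qquad\bigl\lceil C_3(K+|\ln\eps|)\bigr\rceil,
\]
with $C_3$ large. The data bound follows from \eqref{lip} in the first case and from \eqref{small} in the second. By \eqref{size}, $\|h_n\|_{H^t}\ge cn^{t-s}\ge c'\Omega_t(\eps,K)$.
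\end{proof}

Theorems \ref{main} and \ref{sharp} show that, for any set of measured frequencies with largest element $K$, the modulus of continuity of the inverse problem in $H^t$ is comparable to $\Omega_t(\eps,K)$. For integer $s$, this is also true for the $W^{s,\infty}$ class of \cite{QXZ1}.

The logarithmic part of the estimate needs very little of the data.

\begin{corollary}\label{local}
Let $\Gamma$ be either a subset of $\partial B_{R_1}\times\partial B_{R_2}$ of positive measure, or a product $U_1\times U_2$ of nonempty open sets $U_1,U_2\Subset\R^3\setminus\overline B_r$. There is a constant $C$, depending also on $\Gamma$, with the following property. If $\rho_1,\rho_2\in\mathcal A$, $k>0$, $0<\eps<1$, and
\[
\|\D_{\rho_1}(k)-\D_{\rho_2}(k)\|_{L^2(\Gamma)}\le\eps,\qquad|\ln\eps|\ge C(1+k),
\]
then
\begin{equation}\label{loc}
\|\rho_1-\rho_2\|_{H^t}\le C|\ln\eps|^{-(s-t)},\qquad-\tfrac12\le t\le s.
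\end{equation}
The exponent is optimal. If $s>\frac32$, then also $\|\rho_1-\rho_2\|_{L^\infty}\le C|\ln\eps|^{-(s-3/2)}$.
\end{corollary}

\begin{proof}
We use the following result of Vessella \cite{Vessella}; see also \cite[Theorem 4]{AEWZ}. Let $B\subset\R^4$ be a ball, and let $\Sigma\subset B$ have positive measure. If $|\partial^\beta f|\le A|\beta|!\,\varrho^{-|\beta|}$ on the doubled ball for all $\beta$, then
\[
\|f\|_{L^\infty(B)}\le CA^{1-\theta}\|f\|_{L^1(\Sigma)}^\theta,
\]
where $C$ and $\theta\in(0,1)$ depend only on $B$, $\varrho$ and $|\Sigma|$.

Put $h=\rho_1-\rho_2$. If $\Gamma=U_1\times U_2$, Fubini's theorem reduces the problem to a product of two fixed spherical caps, with radii in fixed intervals. It therefore suffices to treat the first case.

In spherical coordinates, $\D_h$ is a periodic function of four angles. By \eqref{holo} and Cauchy's estimates, it satisfies the derivative bounds above with $A=Ce^{Ck}$ and a fixed $\varrho$. Let $B$ contain a period cell, and let $\Sigma$ represent a part of $\Gamma$ of positive measure that stays away from the poles. We obtain
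\[
\|\D_h\|_\X\le Ce^{Ck}\eps^\theta\le\eps^{\theta/2},
\]
provided $|\ln\eps|/(1+k)$ is large enough. Proposition \ref{fourier} with $N=c|\ln\eps|\ge1+k$ and $c$ small gives $|\widehat h|\le Ce^{-N}$ on $|\xi|\le N$. Now \eqref{loc} follows from \eqref{tail} and interpolation. The $L^\infty$ bound follows from Fourier inversion and $\int_{|\xi|>N}|\widehat h|\le CN^{3/2-s}$. Optimality in \eqref{loc} follows from \eqref{size} and \eqref{small} with $n=\lceil C|\ln\eps|\rceil$.
\end{proof}

\begin{remark}
All these results also hold for the covariance $\mathbb E[u(x,k)\overline{u(z,k)}]$. The second Green function in \eqref{data} is then conjugated. This replaces $\beta^{(2)}_\ell(\zeta)$ by $\overline{\beta^{(2)}_\ell(\bar\zeta)}$, which satisfies the same bounds, and it leaves \eqref{near} unchanged.
\end{remark}

\section{Conclusion}

We have determined, up to constants, the modulus of continuity for recovering the variance of a white-noise source in the fractional Helmholtz equation. In $H^{-1/2}$ it is $\eps+(K+|\ln\eps|)^{-s-1/2}$, where $K$ is the largest measured frequency. This rate is already achieved at that frequency alone, with both receivers on one sphere. The proof uses the rotational symmetry of the Green function. It does not cover the inhomogeneous media of \cite{QXZ2}, nor receivers confined to a nonspherical surface. For local data, we have obtained the optimal rate only when $|\ln\eps|\ge C(1+k)$.

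\appendix
\section{Proof of Proposition \ref{radial}}

Throughout, $|\zeta|\le r_*$ and $R\in[R_-,R_+]$. We abbreviate $\kappa_\ell(kR)$ to $\kappa_\ell$.

\subsection{Bessel function estimates}

By \eqref{hankel}, $|\kappa_\ell(w)|^2=\sum_{j=0}^\ell(q_{\ell-j}/q_\ell)w^{2j}$ for $w>0$. The quotient of the $j$th coefficient by the preceding one lies between $1/(2\nu j)$ and $2/(\nu j)$. Hence
\[
\sum_{j=0}^\ell\frac1{j!}\Bigl(\frac{w^2}{2\nu}\Bigr)^j\le|\kappa_\ell(w)|^2\le e^{2w^2/\nu}.
\]
For $0\le\lambda\le(\ell+1)/2$, we have $\sum_{j>\ell}\lambda^j/j!\le\lambda e^\lambda/(\ell+1)\le e^\lambda/2$. Taking $\lambda=\min\{kR,\nu\}^2/(2\nu)$, we get
\begin{equation}\label{kap}
\max\Bigl\{1,\ \frac12\exp\frac{\min\{kR,\nu\}^2}{4\nu}\Bigr\}\le|\kappa_\ell|\le e^{k^2R^2/\nu}.
\end{equation}

The power series of $\Lambda_\ell$ gives, for complex $w$,
\begin{equation}\label{Lup}
|\Lambda_\ell(w)|\le e^{|w|},\qquad|\Lambda_\ell(w)-1|\le e^{|w|^2/(4\nu)}-1.
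\end{equation}
The positive zeros $j_{\nu,n}$ of $\Lambda_\ell$ exceed $\nu$, and $\Lambda_\ell(w)=\prod_n(1-w^2/j_{\nu,n}^2)$; see \cite[\S10.21]{DLMF}. Since $\Lambda_\ell'(w)=-w\Lambda_{\ell+1}(w)/(2\nu+2)$, logarithmic differentiation gives
\[
\frac{\Lambda_{\ell+1}(w)}{\Lambda_\ell(w)}=\sum_n\frac{4(\nu+1)}{j_{\nu,n}^2}\cdot\frac1{1-w^2/j_{\nu,n}^2},\qquad\sum_n\frac{4(\nu+1)}{j_{\nu,n}^2}=1.
\]
Consequently, for $|w|\le\theta\nu$ with $\theta\le\frac12$,
\begin{equation}\label{Llow}
|\Lambda_\ell(w)|\ge\exp\Bigl(-\frac{|w|^2}{4\nu(1-\theta^2)}\Bigr),\qquad
\Bigl|\frac{\Lambda_{\ell+1}(w)}{\Lambda_\ell(w)}-1\Bigr|\le2\theta^2.
\end{equation}

For $\mu>0$, put $T_\mu(\zeta)=\int_0^\infty\tau^{2\mu-1}\Lambda_\ell(i\tau\zeta)\K_\ell(\tau R)\,d\tau$. Termwise integration, using the Mellin transform of $K_\nu$ \cite[(10.43.19)]{DLMF}, gives
\begin{equation}\label{T}
\begin{split}
T_\mu(\zeta)&=T_\mu(0)\sum_{n\ge0}\frac{(\mu)_n}{n!}\,\frac{(\nu+\mu)_n}{(\nu+1)_n}\Bigl(\frac\zeta R\Bigr)^{2n},\\
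T_\mu(0)&=\frac{4^\mu\,\Gamma(\mu)\Gamma(\nu+\mu)}{2R^{2\mu}\,\Gamma(\nu)}.
\end{split}
\end{equation}
For fixed $\mu$, the number $T_\mu(0)$ is comparable to $\nu^\mu$. If $\mu\le1$, the coefficients of the series are at most one. Moreover, $T_1(\zeta)=2\nu/(R^2-\zeta^2)$. Since $\K_\ell>0$ on $(0,\infty)$ and $|\Lambda_\ell(i\tau\zeta)|\le\Lambda_\ell(i\tau|\zeta|)$, the bounds \eqref{psi} yield
\begin{equation}\label{el}
|e_\ell(\zeta)|\le\frac{4\nu a_k}{\pi^2k^2(R^2-|\zeta|^2)},\qquad|e_\ell(\zeta)|\le C\nu^{1-\alpha}.
\end{equation}

\subsection{Proof of (a)}

We claim that
\begin{equation}\label{b0}
|b_\ell(0)|\ge c\bigl(a_k|\kappa_\ell|+\nu^{1-\alpha}\bigr).
\end{equation}
For $\alpha=1$ this follows from $|\kappa_\ell|\ge1$, so let $\alpha<1$. If $k^2R^2\ge\nu$, then \eqref{el} gives $e_\ell(0)\le\frac12a_k\le\frac12a_k|\kappa_\ell|$. Also $a_k\ge c\nu^{1-\alpha}$, and \eqref{b0} follows.

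Suppose that $k^2R^2<\nu$. Then $\operatorname{Re}\kappa_\ell>0$. For $\ell=0$ this holds because $\kappa_0=e^{ikR}$. For $\ell\ge1$ it holds because $kR<\nu$ and the Bessel function of the second kind of order $\nu$ is negative on $(0,\nu]$; see \cite[\S10.21]{DLMF}. Hence $|b_\ell(0)|\ge e_\ell(0)$. Since $\psi_k(\tau)\ge c\tau^{1+2\alpha}/(\tau^{4\alpha}+k^{4\alpha})$, the Cauchy--Schwarz inequality gives
\[
T_{1+\alpha}(0)^2\le Ce_\ell(0)\bigl(T_{1+3\alpha}(0)+k^{4\alpha}T_{1+\alpha}(0)\bigr)\le Ce_\ell(0)\,\nu^{1+3\alpha}.
\]
Thus $e_\ell(0)\ge c\nu^{1-\alpha}$. On the other hand, $a_k|\kappa_\ell|\le C\nu^{1-\alpha}$ by \eqref{kap}. This proves \eqref{b0}.

From \eqref{bl}, \eqref{el} and \eqref{b0} we obtain $|b_\ell(0)|\ge c$ and
\begin{equation}\label{bup}
|\beta_\ell(\zeta)|\le C\bigl(1+|\Lambda_\ell(k\zeta)|\bigr).
\end{equation}
Together with \eqref{Lup}, this proves (a).

\subsection{Proof of (b) and (c)}

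Fix $\theta_0\in(0,\frac12]$ with $(1-\theta_0^2)R_-^2\ge r_*^2$. If $k|\zeta|\le\theta_0\nu$, then
\[
\frac{k^2|\zeta|^2}{1-\theta_0^2}\le\min\{kR,\nu\}^2.
\]
Hence \eqref{kap} and \eqref{Llow} give $|\kappa_\ell\Lambda_\ell(k\zeta)|\ge\frac12$. By \eqref{el},
\[
b_\ell(\zeta)=a_k\kappa_\ell\Lambda_\ell(k\zeta)\bigl(1+O(\nu/k^2)\bigr).
\]
Apply this at $\zeta$ and at $0$, for both $\ell$ and $\ell+1$, and use \eqref{Llow} again. We find a constant $\delta>0$ such that, whenever $\nu+1\le\delta k^2$ and $k|\zeta|\le\theta\nu$ with $\theta\le\theta_0$,
\begin{equation}\label{zone1}
|\beta_\ell(\zeta)|\ge\tfrac12e^{-\nu},\qquad\Bigl|\frac{\beta_\ell(\zeta)}{\beta_{\ell+1}(\zeta)}\Bigr|\le1+C\Bigl(\theta^2+\frac\nu{k^2}\Bigr).
\end{equation}
For $c_0\le\theta_0/2$, this proves (b) when $\nu+1\le\delta k^2$.

If $\nu+1>\delta k^2$, then \eqref{Lup} and \eqref{bup} show that $\beta_\ell$ and $\beta_{\ell+1}$ are bounded by a constant on $|\zeta|\le r_*$. Both equal one at the origin. By the Schwarz lemma, both differ from one by at most $\frac12$ on $|\zeta|\le c_0$, if $c_0$ is small. This completes the proof of (b).

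For (c), suppose first that $M(1+k)\le\ell<(1+k)^2/M$. Then $1+k>M^2$, so $(\nu+1)/k^2\le C/M$ for $M\ge2$. Also $k|\zeta|\le(r_*/M)\nu$. For large $M$, the assertion follows from \eqref{zone1} with $\theta=r_*/M$.

Finally, suppose that $\ell>M(1+k)^2$. We claim that
\begin{equation}\label{zone2}
\beta_\ell(\zeta)=(1-\zeta^2/R^2)^{\alpha-1}+o(1)\qquad\text{as }M\to\infty,
\end{equation}
uniformly in $k$, $\ell$, $R$ and $\zeta$. For $\alpha=1$ this follows from \eqref{Lup}. Let $\alpha<1$ and put $\mu=\min\{\alpha,(1-\alpha)/2\}$. By \eqref{kap} and \eqref{Lup},
\[
|a_k\kappa_\ell\Lambda_\ell(k\zeta)|\le Ck^{2-2\alpha}\le CM^{\alpha-1}\nu^{1-\alpha}.
\]
The function $w\mapsto|1-e^{i\pi\alpha}w^{2\alpha}|^{-2}-1$ is bounded on $(0,\infty)$ and is $O(w^{2\alpha})$ at zero. It is therefore bounded by $Cw^{2\mu}$, and
\[
\Bigl|\psi_k(\tau)-\frac{2\sin\pi\alpha}\pi\tau^{1-2\alpha}\Bigr|\le Ck^{2\mu}\tau^{1-2\alpha-2\mu}.
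\]
Using \eqref{T} with the exponent $1-\alpha-\mu$, we conclude that
\[
b_\ell(\zeta)=\frac{2\sin\pi\alpha}\pi\,T_{1-\alpha}(\zeta)+O\bigl(M^{-\mu}\nu^{1-\alpha}\bigr).
\]
As $\ell\to\infty$, dominated convergence in the series \eqref{T} shows that the quotient $T_{1-\alpha}(\zeta)/T_{1-\alpha}(0)$ tends uniformly to $(1-\zeta^2/R^2)^{\alpha-1}$. This proves \eqref{zone2}. The limit is independent of $\ell$, and its modulus is bounded above and below on $|\zeta|\le r_*$. Applying \eqref{zone2} to $\ell$ and $\ell+1$ proves (c). \qed

\end{document}
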